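# Sharp field concentration between nearly touching inclusions of arbitrary conductivity, with or without interface resistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the largest electric field between two nearly touching convex inclusions, as a joint function of their distance and their two conductivities. The result holds in every dimension and requires no symmetry. We also allow an interface resistance, identify its exact critical value, and find the sharp blow-up rate above that value. As an application, we show that for perfect conductors the small-resistance limit holds in $L^\infty$, uniformly in the distance, exactly in dimensions two and three.

## 1. Introduction

### 1.1 The problem

Let $n\ge2$, write $x=(x',x_n)$, and let $\Omega\subset\mathbb R^n$ be a bounded smooth domain. Let $D_1^*\subset\{x_n>0\}$ and $D_2\subset\{x_n<0\}$ be smooth convex domains, compactly contained in $\Omega$, whose closures meet only at $0$. For $0<\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ small, put
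$$D_1=D_1^*+\varepsilon e_n,\qquad D_0=\Omega\setminus\overline{D_1\cup D_2}.$$
Near the origin $\partial D_i$ is a graph $x_n=h_i(x')$. We assume that
$$\delta(x'):=h_1-h_2=\varepsilon+Q(x')+O(|x'|^3),$$
where $Q$ is a positive definite quadratic form.

The matrix $D_0$ has conductivity $k_0=1$. The inclusions have positive conductivities, labelled so that $k_1\ge k_2$, and the interfaces have resistance $\gamma\ge0$. A *solution* is a triple $u=(u_0,u_1,u_2)$ with
$$\Delta u_i=0\ \text{ in }D_i,\qquad \partial_\nu u_0=k_i\partial_\nu u_i,\quad u_0-u_i=\gamma\,\partial_\nu u_0\ \text{ on }\partial D_i\ (i=1,2),$$
where $\nu$ points out of $D_i$. For $\gamma=0$ this is the classical transmission problem.

Fix a neighbourhood $\Omega'\Subset\Omega$ of $\overline{D_1^*\cup D_2}$. Taking gradients in each phase separately, we study the amplification factor
$$M=\sup\{\|\nabla u\|_{L^\infty(\Omega')}:\ u\text{ is a solution in }\Omega,\ |u|\le1\}.$$

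Define
$$P(s)=s^{-1/2}\ \ (n=2),\qquad P(s)=\frac1{s\log(2+1/s)}\ \ (n=3),\qquad P(s)=\frac1s\ \ (n\ge4).$$
On $\mathbb S=\mathbb S^{n-2}$, for a constant $V\ge 0$, consider the eigenvalue problem
$$-\operatorname{div}_{\mathbb S}(Q\nabla_{\mathbb S}\phi)+V\phi=\lambda Q\phi. \tag{1.1}$$
The derivative term is absent when $n=2$. The function $z=r^a\phi(\theta)$ solves $\operatorname{div}(Q\nabla z)=Vz$ in $\mathbb R^{n-1}\setminus\{0\}$ exactly when (1.1) holds with $\lambda=a(a+n-1)$. We call the root $a\ge0$ the *exponent* of $\lambda$.

* For $n\ge3$, let $\alpha$ be the exponent of the first nonzero eigenvalue when $V=0$. Then $0<\alpha<1$, because a coordinate function along a principal axis of $Q$ is odd and has Rayleigh quotient less than $n$. For $n=2$ put $\alpha=0$.
* Let $\beta=\beta(\gamma)$ be the exponent of the lowest eigenvalue when $V=2/\gamma$, with $\beta(0)=\infty$. It decreases strictly and continuously from $\infty$ to $0$. Define $\gamma_*$ by $\beta(\gamma_*)=1$. If $Q=\mu|x'|^2$, then $\gamma_*=2/(n\mu)$.

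### 1.2 Previous results

**Perfect bonding ($\gamma=0$).** Li and Vogelius [LV] proved that $M$ stays bounded as $\varepsilon\to0$ for fixed $k_1,k_2$. They asked how the bound depends on the ellipticity [LV, p. 94, problem (b)]. For two disks in the plane, estimates explicit in both the distance and the conductivities were proved in [AKL, AKLLL, DL].

For general shapes, and for $n\ge3$, sharp blow-up rates were to my knowledge known only at the two extremes. The rate is $P(\varepsilon)$ for perfect conductors [BLY] and $\varepsilon^{(\alpha-1)/2}$ for insulators [DLY1, DLY2, LZ].

**Imperfect bonding, $k_1=k_2=\infty$.** Fukushima, Ji, Kang and Li [FJKL] discovered that resistance can prevent blow-up. Dong, Yang and Zhu [DYZ1] proved boundedness for small $\gamma$ and gave examples of blow-up for large $\gamma$. Dong, Li and Zhao [DLZ] obtained the rate $P(\varepsilon+\gamma)$ for small $\gamma$. Fukushima, Ji and Kang [FJK] proved convergence as $\gamma\to0$ for fixed inclusions, and asked about convergence independent of $\varepsilon$.

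**Imperfect bonding, finite conductivities.** Dong, Yang and Zhu [DYZ2] treat $Q=\mu|x'|^2$, with $\gamma$ and $k_i$ bounded below. They obtain sharp rates for $n=2$ and for odd solutions. For general solutions in dimension $n\ge3$ they prove the bound $\varepsilon^{-(1-\beta)_+/2}$ in the gap. They leave open whether it is optimal and whether $2/(n\mu)$ is the true threshold.

### 1.3 New results

Fix any $A>\max\{1,2/\gamma_*\}$. We assume:

**(H)** $0\le\gamma\le A$. If $\gamma>0$, then $\min\{1,k_1\}\le Ak_2$. If $n=2$, then $|\gamma-\gamma_*|\ge1/A$.

For $\gamma=0$ this is no restriction. For $\gamma>0$ it allows every pair $k_1=k_2$ and every pair with $k_2\ge1/A$. The last condition excludes a logarithmic resonance found in [DYZ2]. The constants in $\lesssim$ and $\simeq$ depend only on $A$ and the fixed domains. Put
$$\tau=\min\{1,\ \varepsilon+\gamma+k_2^{-2}\},\qquad \kappa=\min\{1,k_1\}.$$

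**Theorem.** *Assume* (H).

(a) *Every solution with $|u|\le1$ satisfies, for $x\in\Omega'$,*
$$|\nabla u(x)|\lesssim P(\tau+|x|^2)+(\kappa+\sqrt\varepsilon+|x|)^{\alpha-1}\Big(1+\frac{\kappa}{\sqrt\varepsilon+|x|}\Big)^{(1-\beta)_+}.$$

(b) *If $0\le\gamma\le\gamma_*$, then*
$$\boxed{\,M\simeq P(\varepsilon+\gamma+k_2^{-2})+(\varepsilon+k_1^2)^{(\alpha-1)/2}+1.\,}$$

(c) *If $\gamma\ge\gamma_*+1/A$ and $k_2\ge1/A$, then $M\simeq\varepsilon^{(\beta-1)/2}$.*

The lower bounds hold for every admissible geometry. For fixed $\varepsilon$, Lemma 1 below bounds all derivatives independently of $k_1,k_2$. The theorem therefore passes to the limits $k_i=\infty$ and $k_i=0$ allowed by (H).

Part (b) answers the question of Li and Vogelius for two convex isotropic inclusions. For two balls in $\mathbb R^3$ with conductivity $k$ and $\gamma=0$, it gives
$$\sup_\varepsilon M\simeq \frac{k^2}{\log k}\quad(k\ge2),\qquad \sup_\varepsilon M\simeq k^{\sqrt2-2}\quad(k\le1).$$
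Parts (b) and (c) show that $\gamma_*$ is the exact threshold. This settles both questions of [DYZ2], for every $Q$. The next statement answers the question of [FJK] in its bounded-domain form.

**Corollary.** *Let $k_1=k_2=\infty$, and let $u^\gamma,u^0$ be the solutions with resistances $\gamma,0$ and the same boundary value $\varphi$. For small $\varepsilon+\gamma$,*
$$\sup_{|\varphi|\le1}\|u^\gamma-u^0\|_{L^\infty(\Omega)}\simeq\gamma P(\varepsilon+\gamma).$$
*The supremum over $\varepsilon$ is thus of order $\sqrt\gamma$ for $n=2$ and $1/|\log\gamma|$ for $n=3$. It does not tend to zero for $n\ge4$.*

We assume smooth boundaries, whereas several of the cited works need only $C^{2,\sigma}$ boundaries. We do not claim that (a) is sharp when $\gamma>\gamma_*$ and $k_2\to0$.

**Method.** The main new tool is a local estimate that is uniform in all three material parameters. It gives reduced equations with pointwise errors, which we analyse above and below the length $r_*=\kappa\sqrt\tau$.

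Several ideas come from earlier work. The reduction to $\operatorname{div}(\delta\nabla\,\cdot)$ follows [DLY1, DYZ1], and tangential differentiation in layered media is used as in [LN]. The length $1/k$ appears in the formal analysis of Batchelor and O'Brien [BO]. Our lower bounds use reciprocity and unique continuation, as in Runge approximation; see [LZh] for a related use in elasticity.

## 2. Local estimates uniform in the contrast

The weak formulation uses the form
$$\mathcal B(u,\psi)=\sum_{i=0}^2k_i\int_{D_i}\nabla u_i\cdot\nabla\psi_i+\frac1\gamma\sum_{i=1}^2\int_{\partial D_i}(u_0-u_i)(\psi_0-\psi_i).$$
For $\gamma=0$ the jumps are required to vanish and the last sum is omitted. Solutions are smooth up to the interfaces in each phase. Testing with $(u-c)_+$ gives the maximum principle.

Near the origin, let $t(x)$ be the vertical distance from $x$ to the gap $\{h_2\le x_n\le h_1\}$. Put
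$$d(x)=(|x'|^2+t(x)^2)^{1/2},\qquad\rho(x)=(\varepsilon+d(x)^2)^{1/2},\qquad N_r=\{d<r\}.$$
Then $\rho\simeq\sqrt\varepsilon+|x|$, and $\delta\simeq\rho^2$ in the gap. We work in $N_{r_0}$, with $r_0$ small and $\varepsilon_0\ll r_0^2$. Balls $B_r$ lie in $\mathbb R^{n-1}$. Define the nondecreasing functions
$$W(r)=\operatorname*{osc}_{N_r}u,\qquad \omega(r)=\max_{i=0,1,2}\operatorname*{osc}_{N_r\cap D_i}u_i+\frac{r^2}{\gamma+r^2}W(r)\le2W(r).$$

Near a point $x_0$ of the gap, with $\rho=\rho(x_0)$, we use the coordinates
$$x'=x_0'+\rho y,\qquad x_n=h_2(x')+t\delta(x'),\qquad 0\le t\le 1,$$
and write $U_0(y,t)=u_0(x)$. The notation $F=\mathcal O(E)$ means that $F$ and each of its $(y,t)$-derivatives is $O(E)$ for $|y|\le1/4$.

**Lemma 1.** *Let $u$ be a solution in $N_{2\rho}$, where $\rho=\rho(x_0)\le r_0/2$, and let $\omega=\omega(2\rho)$.*

1. *If $x_0\in\overline{D_i}$, $i=1,2$, then $|\nabla^lu_i(x_0)|\le C_l\rho^{-l}\omega$ for $l\ge1$.*
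2. *If $x_0$ is in the gap, then $\nabla_{y,t}U_0=\mathcal O(\omega)$ and $\partial_t^2U_0=\mathcal O(\rho^2\omega)$.*

*For a solution in $\Omega$, all derivatives are $O(\sup|u|)$ in $\Omega'$ outside any fixed neighbourhood of $0$.*

*Proof.* **Rescaling.** Let $x_0$ be in the gap. For $|y|<1/2$ and $0<t<1$ put
$$U_1=u_1(x',h_1+\rho t),\qquad U_2=u_2(x',h_2-\rho t).$$
Write $[U]_1=U_1(\cdot,0)-U_0(\cdot,1)$ and $[U]_2=U_0(\cdot,0)-U_2(\cdot,0)$. The form $\rho^{1-n}\mathcal B$ becomes
$$b(U,\Phi)=\sum_{i=0}^2a_i\int \mathsf A_i\,\mathsf DU_i\cdot\mathsf D\Phi_i+\frac1\gamma\sum_{i=1}^2\int J_i[U]_i[\Phi]_i .$$
Here $a_0=1$, $a_i=k_i/\rho$ for $i=1,2$, and $J_i=(1+|\nabla h_i|^2)^{1/2}$. The operator $\mathsf D$ is $\nabla_{y,t}$ in the inclusions and $(\nabla_y,\rho^{-1}\partial_t)$ in the gap. In the gap,
$$\mathsf A_0\mathsf DU\cdot\mathsf DU=\frac\delta{\rho^2}|\nabla_yU-\mathbf b\,\partial_tU|^2+\frac1\delta|\partial_tU|^2,\qquad\mathbf b=\frac{\rho(\nabla h_2+t\nabla\delta)}\delta .$$
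All $\mathsf A_i$ are uniformly elliptic. The functions $\mathsf A_i$, $\mathbf b$ and $\rho^{-2}(J_i-1)$ are bounded with all derivatives.

Normalize $\omega=1$ and subtract a constant, so that $\operatorname{osc}U_i\le1$ and $|U|\lesssim1+\gamma/\rho^2$. Call phase $i$ *controlled* if
$$\|\partial_y^\mu\nabla_{y,t}U_i\|_{L^2}\le C_\mu\quad\text{for all multi-indices }\mu.$$
By Sobolev embedding, $|\partial_y^\mu U_i|\le C_\mu$ then holds up to the interfaces for $\mu\ne0$. At each step below we shrink the cylinders slightly, always keeping $|y|\le1/3$ and, in the inclusions, $t\le1/2$.

Let $I$ be the set of phases not yet controlled, and let $a_I=\max_{i\in I}a_i$. We show that a phase of weight $a_I$ in $I$ is controlled, and then remove it from $I$. Since $a_1\ge a_2$, we only need to consider
$$I=\{0,1,2\},\ \{0,2\},\ \{1,2\},\ \{2\},\ \{0\}.$$
Note that $a_I\ge1$ if $0\in I$, and $a_I\le1$ if $0\notin I$.

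**Extension of the controlled phases.** Put $H_i=U_i$ for $i\notin I$. For $i\in I$ define $H_i$ as follows.

* If $I=\{0,1,2\}$, put $H=0$.
* If $I=\{0,2\}$, $\{1,2\}$ or $\{2\}$, let $H_i$ be independent of $t$, with no jump across any interface bounding a phase in $I$.
* If $I=\{0\}$, let $g_i=U_i(\cdot,0)$ and
$$H_0=g_2+j\,(\gamma/J_2+\delta t),\qquad j=\frac{g_1-g_2}{\delta+\gamma/J_1+\gamma/J_2}.$$

In the last case $H_0=\frac12(g_1+g_2)+(g_1-g_2)\chi$, where $\chi$ and all its derivatives are $O(\rho^2/(\gamma+\rho^2))$. So all derivatives of $H_0$ of positive order are bounded. Moreover $\partial_tH_0=\delta j$ and $J_i[H]_i=\gamma j$. Hence, for $\Phi$ supported in the gap, the term $\int\delta^{-1}\partial_tH_0\,\partial_t\Phi_0$ cancels the jump terms of $b(H,\Phi)$.

In every case, therefore, test functions $\Phi$ supported in the phases of $I$ satisfy
$$b(H,\Phi)=\sum_{i\in I}a_i\int F_i\cdot\mathsf D\Phi_i,\qquad|\partial_y^\mu F_i|\le C_\mu .$$

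**Choice of constants.** Let $\zeta$ be a cutoff in $y$, multiplied in the inclusions by a cutoff in $t$ that equals $1$ near $t=0$. Put $Y=U-H-c$, where $c$ is constant in each phase and vanishes outside $I$.

If $\gamma\le\rho^2$, take $c=0$ and $\sigma_i=0$. If $\gamma>\rho^2$, choose $c$ to minimize $\sum_i\int\zeta^2J_i[Y]_i^2$, and put $\sigma_i=[c]_i/\gamma$. When $I=\{0,1,2\}$, use the remaining free constant to make $Y_0$ vanish somewhere.

In the minimizing case, each jump of $Y$ has weighted mean zero if $I\ne\{0\}$. If $I=\{0\}$, then $Y_0$ has weighted mean zero over the two faces together. Each $Y_i$ has bounded oscillation. So in all cases $|Y|\lesssim1$, and hence $|\sigma_i|\lesssim\rho^{-2}$. The equation for $Y$ is
$$b(Y,\Phi)=-\sum_{i\in I}a_i\int F_i\cdot\mathsf D\Phi_i-\sum_{i=1}^2\sigma_i\int J_i[\Phi]_i. \tag{2.1}$$

**Energy estimates.** For $\Phi=\zeta^2Y$ the last sum in (2.1) vanishes by minimality. Thus the energy of $Y$, weighted by $\zeta^2$, is $O(a_I)$.

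If $0\notin I$ and $\gamma>\rho^2$, testing with $\zeta^2$ in a single phase now gives $|\sigma_i|\lesssim a_I$. So in all cases
$$\rho^2|\sigma_i|\lesssim a_I^{1/2}.$$

Apply $\partial_y^\mu$ to (2.1), with $\mu\ne0$, and test with $\zeta^2\partial_y^\mu Y$ for a smaller cutoff $\zeta$. The commutator and cutoff terms are bounded using the energies of lower derivatives. The last sum contributes at most
$$C\sum_i\rho^2|\sigma_i|\int\zeta^2|[\partial_y^\mu Y]_i|\le C\gamma a_I+\frac1{4\gamma}\sum_i\int\zeta^2[\partial_y^\mu Y]_i^2 .$$
By induction, every $\partial_y^\mu Y$ has local energy $O(a_I)$. Dividing by $a_I$ shows that a phase of weight $a_I$ is controlled. After three rounds, all phases are controlled.

**Conclusion.** Dirichlet boundary estimates give assertion 1 near the interfaces, and interior estimates give it elsewhere. In the gap the equation reads
$$\partial_t^2U_0=-\delta^2\rho^{-2}(\nabla_y-\mathbf b\,\partial_t)^2U_0.$$
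Solving for $\partial_t^2U_0$ and differentiating repeatedly gives assertion 2. Away from the origin the same proof applies with two phases, $\rho\simeq1$ and $c=0$. ∎

Define the following functions of $x'$:
$$g_i=u_i(x',h_i),\qquad g=\frac{g_1+g_2}2,\qquad v=\frac{u_0(x',h_1)+u_0(x',h_2)}2,$$
$$q_i=(\partial_nu_0-\nabla h_i\cdot\nabla'u_0)(x',h_i).$$

**Lemma 2.** *In the gap, with $\omega=\omega(2\rho)$ and $W=W(2\rho)$, we have $|\nabla^lv|\lesssim\rho^{-l}\omega$ for $l=1,2$, and*
$$|\nabla'u_0|\lesssim\frac\omega\rho,\qquad\partial_nu_0=q_i+O(\omega),\qquad|q_i|\lesssim\min\Big\{\frac{k_i\omega}\rho,\frac W{\gamma+\rho^2}\Big\}, \tag{2.2}$$
$$g_1-g_2=(\delta+2\gamma)q_2+O((\gamma+\rho^2)\omega), \tag{2.3}$$
$$|u_0-v|\lesssim\frac{\rho^2}{\gamma+\rho^2}|g_1-g_2|+\rho^2\omega,\qquad|v-g|\lesssim\gamma\omega, \tag{2.4}$$
$$v-\tfrac\gamma2\operatorname{div}(\delta\nabla v)=g+O(\rho^2W), \tag{2.5}$$
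$$|\operatorname{div}(\delta\nabla v)|+|u_0-v|+|g_i-v|\lesssim(k_1/\rho+\rho^2)\,\omega. \tag{2.6}$$

*Proof.* We have $\nabla'u_0=\rho^{-1}(\nabla_y-\mathbf b\,\partial_t)U_0$ and $\partial_nu_0=\delta^{-1}\partial_tU_0$. Lemma 1 gives the bounds for $\nabla^l v$, and
$$\nabla'u_0=\mathcal O(\omega/\rho),\qquad\partial_nu_0=q_i+\mathcal O(\omega),\qquad q_i=\mathcal O(\omega/\rho^2).$$
Continuity of the flux gives $q_i=\mathcal O(k_i\omega/\rho)$. The jump condition is $[U]_i=\gamma q_i/J_i$, so $\gamma q_i=\mathcal O(W)$. This proves (2.2).

Statements (2.3) and (2.4) follow from
$$\partial_tU_0=\delta q_2+\mathcal O(\rho^2\omega),\qquad g_1-g_2=[U]_1+[U]_2+\int_0^1\partial_tU_0\,dt,\qquad g-v=\frac\gamma2\Big(\frac{q_1}{J_1}-\frac{q_2}{J_2}\Big).$$

Harmonicity gives $\operatorname{div}\int_{h_2}^{h_1}\nabla'u_0\,dx_n=q_2-q_1$. If $\partial_tU_0=\mathcal O(E)$, then $\nabla'u_0=\nabla v+\mathcal O(E/\rho)$, and therefore
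$$\operatorname{div}(\delta\nabla v)=q_2-q_1+O(E).$$
Taking $E=\rho^2W/(\gamma+\rho^2)$ gives (2.5). Taking $E=(k_1\rho+\rho^2)\omega$, and using the jump condition, gives (2.6). ∎

## 3. Decay outside the core for poor conductors

**Proposition 3.** *Let $s_0=k_1+\sqrt\varepsilon$, and let $u$ be a solution in $N_R$, $R\le r_0$. Then*
$$W(r)\lesssim(r/R)^\alpha W(R)\qquad(s_0\le r\le R).$$

*Proof.* This is trivial for $n=2$, so let $n\ge3$. We use two facts about $L_0=\operatorname{div}(Q\nabla\,\cdot)$.

(i) A bounded solution of $L_0h=0$ in $B_t\setminus\{0\}$ has a limit at $0$, and
$$|h-h(0)|\lesssim(|x'|/t)^\alpha\sup_{\partial B_t}|h|.$$
This follows by expanding in eigenfunctions of (1.1) and applying interior estimates on annuli and the maximum principle.

(ii) If $f$ is bounded and supported in $\{t/2\le|x'|\le2t\}$, then $L_0z=f$ has a solution in $\mathbb R^{n-1}\setminus\{0\}$ with
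$$|z|\lesssim\|f\|_\infty\min\{1,t/|x'|\}.$$
Indeed, $L_0F=Q(F''+nF'/r)$ for radial $F$. So a multiple of $(1+r^2/t^2)^{-1/2}$ is a barrier, and we can exhaust by annuli.

Let $L$ be large, $s=Ls_0$, and $\vartheta=r_0+L^{-1/2}$. The constants below are independent of $L$ and $r_0$. We may assume $R\ge16s$ and $W(R)=R^\alpha$. Put
$$X=\sup_{s\le r\le R}r^{-\alpha}W(r),$$
so that $W(r)\le X(r+s)^\alpha$ for all $r\le R$.

Normalize $v(0)=0$. Cut $v$ off to obtain $\tilde v$, equal to $0$ on $B_{s_0}$ and to $v$ outside $B_{2s_0}$. By (2.6) and the bounds on $\nabla^lv$, for $r=|x'|\le R/4$,
$$|L_0\tilde v|\lesssim e(r)X(r+s)^\alpha\,\mathbf 1_{r\ge s_0},\qquad e(r)=r+s_0/r.$$
On $B_{R/16}$, split $L_0\tilde v$ into dyadic pieces at scales $t\in[s_0/2,R/8]$, and let $z_t$ be the corresponding solutions from (ii). Then (i) applies to $h=\tilde v-\sum z_t$, and $|h|\lesssim(1+\vartheta X)R^\alpha$ on $\partial B_{R/16}$. By (i) and (ii),
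$$\sum_{t\ge s}|z_t-z_t(0)|\lesssim\vartheta Xr^\alpha,\qquad\sum_{t<s}|z_t|\lesssim Xs^\alpha\big(s+(s_0/r)^{1/2}\big).$$
With $c=h(0)+\sum_{t\ge s}z_t(0)$ we obtain
$$|\tilde v-c|\lesssim\Xi(r):=(1+\vartheta X)(r+s)^\alpha+Xs^\alpha(s_0/r)^{1/2}.$$
The same bound holds for $|u_0-c|$ and $|g_i-c|$. For $r\ge2s_0$ this follows from (2.6). For $r\le2s_0$ it follows from $W(2s_0)\le Xs^\alpha$.

In $D_i\cap N_{r_0}$, $i=1,2$, the function $\Xi(d)$ is comparable to a positive superharmonic function. To see this, let $p_i=(0,h_i(0))$. Combine a constant, the function $|x-p_i|^{-1/2}$, and a harmonic function homogeneous of degree $\alpha$ about $p_i$. Since $\alpha<1$, the last can be chosen positive on a circular cone strictly wider than the half-space.

Comparison in $D_i$ gives $|u-c|\lesssim\Xi(d)$ throughout $N_{R/16}$. The maximum principle in $N_r$ then gives
$$W(r)\lesssim\Xi(r)\lesssim(1+\vartheta X)r^\alpha\qquad(s\le r\le R/16).$$
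Thus $X\le C(1+\vartheta X)$. Fixing $L$ large and $r_0$ small gives $X\lesssim1$. ∎

## 4. Estimates inside the core

We need two scalar lemmas. The first uses successive approximation as in [Wa]; compare the uniform Robin estimate in [DLZ]. Write $B_r^+=\{X=(x',t):|X|<r,\ t>0\}$.

**Lemma 4.** *Let $\ell\in(0,\infty]$, $\sigma\in(0,1]$, $\eta\in[0,1)$ and $\varrho=(\sigma^2+|X|^2)^{1/2}$. Suppose $F\in C^2(\overline{B_1^+})$ satisfies $|F|\le1$ and $|\Delta F|\le\varrho^{\eta-1}$, and*
$$|\partial_tF-F/\ell|\le(1+\varrho/\ell)\varrho^\eta\quad\text{on }t=0.$$
*Put $\Lambda=\varrho^{-1/4}$ if $\eta=0$, and $\Lambda=1$ if $\eta>0$. Then*
$$|F-F(0)|\le C\varrho\Lambda,\qquad|F|\le C(\ell+\varrho)\Lambda .$$
*If $\eta>0$, then also $|F-F(0)-\xi\cdot X|\le C\varrho^{1+\eta}$ for some $|\xi|\le C$. Here $C=C(n,\eta)$.*

*Proof.* Suppose $G$ is harmonic in $B_r^+$ and $\partial_tG=G/\ell$ on $t=0$. Then
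$$|\nabla^lG|\le C_lr^{-l}\sup|G|\quad\text{on }B_{r/2}^+,$$
uniformly in $\ell$. Indeed, the boundary term has the good sign in Caccioppoli's inequality for each tangential derivative, and the normal derivatives follow from the equation.

For dyadic $r\in[\sigma,1]$, let $F_r$ solve this homogeneous problem in $B_r^+$ with $F_r=F$ on the hemisphere. The function $4r^\eta(2r-t)-\varrho^{1+\eta}$ is a barrier for $\pm(F-F_r)$. Hence
$$|F-F_r|\le8r^{1+\eta}\ \text{ on }B_r^+,\qquad|\nabla^l(F_r-F_{2r})|\le Cr^{1+\eta-l}\ \text{ on }B_{r/2}^+.$$
Summing over scales gives $|\nabla F_r|\le C(1+\int_r^1s^{\eta-1}ds)$ on $B_{r/2}^+$. For finite $\ell$ we also have $F_r(0)=\ell\,\partial_tF_r(0)$. The first two claims follow.

If $\eta>0$, let $\xi$ be the gradient at $0$ of the last $F_r$. Summation gives $|\nabla F_r(0)-\xi|\le Cr^\eta$ and $|\nabla^2F_r|\le Cr^{\eta-1}$ on $B^+_{r/2}$. This proves the last claim. ∎

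**Lemma 5.** *Let $\mathcal L_\gamma z=z-\frac\gamma2\operatorname{div}(\delta\nabla z)$ and $b=\min\{\beta,2\}$. For $\sqrt\varepsilon\le r\le R\le r_0$,*
$$\sup_{B_r}|z|\lesssim(r/R)^b\sup_{B_R}|z|+\sum_{t=2^{-l}R\in[r,R]}(r/t)^b\sup_{B_t}|\mathcal L_\gamma z|.$$

*Proof.* We may assume $\gamma>0$. Choose $\gamma'\ge\gamma$ with $\beta(\gamma')=b$. It lies in a fixed compact subset of $(0,\infty)$. A nonnegative supersolution for $\mathcal L_{\gamma'}$ is also one for $\mathcal L_\gamma$. Let $\phi>0$ be the first eigenfunction of (1.1) with $V=2/\gamma'$. For $r=|x'|$,
$$\mathcal L_{\gamma'}(r^a\phi)=\tfrac{\gamma'}2\big[b(b+n-1)-a(a+n-1)\big]Q(\theta)\,r^a\phi+O\big((r+\varepsilon/r^2)r^a\big).$$
The bracket is negative for $a=b+\frac12$ and positive for $a=b-1$. So for large $L$ and small $r_0$, the function
$$r^b\phi\,(1-r^{1/2}+\sqrt\varepsilon/r)\simeq r^b$$
is a supersolution on $s\le r\le r_0$, where $s=L\sqrt\varepsilon$. A direct computation shows that $r^{-1/2}$ is one too.

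Suppose $\mathcal L_\gamma z=0$ and $|z|\le1$ in $B_t$, with $t\ge4s$. Put $m=\sup_{B_s}|z|$. Comparison on the annulus gives
$$|z|\le C(r/t)^b+m(s/r)^{1/2}.$$
By the maximum principle on $B_{4s}$, we get $m\le C(s/t)^b+m/2$. Thus $\sup_{B_r}|z|\lesssim(r/t)^b$ for $\sqrt\varepsilon\le r\le t$. This bound is trivial when $t\le4s$.

For general $z$, split $\mathcal L_\gamma z$ over the dyadic annuli and an innermost ball of radius comparable to $r$. Solve for each piece with zero data on $\partial B_R$. Each such solution is bounded by the supremum of its right-hand side. Apply the homogeneous estimate inside each annulus, and to the remainder in $B_R$. ∎

**Proposition 6.** *Let $r_*=\kappa\sqrt\tau$, and let $u$ be a solution in $N_R$ with $R\le\min\{r_0,r_*\}$. Then*
$$\omega(r)\lesssim(r/R)^{\min\{1,\beta\}}W(R)\qquad(\sqrt\varepsilon\le r\le R).$$

*Proof.* Normalize $W(R)=1$ and $|u|\le1$. It suffices to treat $r\le R/4$. Put
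$$\hat u_1(x',t)=u_1(x',h_1+t),\qquad\hat u_2(x',t)=u_2(x',h_2-t),$$
$$p=\frac{k_1\hat u_1+k_2\hat u_2}{k_1+k_2},\qquad w=\hat u_1-\hat u_2,\qquad\ell=\frac{k_1k_2}{k_1+k_2}(\varepsilon+2\gamma)\simeq k_2(\varepsilon+\gamma).$$
Write $\omega=\omega(2\rho)$. Lemma 1 gives $|\Delta p|+|\Delta w|\lesssim\omega/\rho$.

On $t=0$ we have $\partial_t\hat u_1=q_1/k_1+O(\omega)$ and $\partial_t\hat u_2=-q_2/k_2+O(\omega)$. Since $q_1-q_2=O(\omega)$, equations (2.2) and (2.3) give
$$|\partial_tp|\lesssim\frac\omega\kappa,\qquad|w-\ell\,\partial_tw|\lesssim\Big(k_2\rho+\gamma+\rho^2+\frac\ell\kappa\Big)\omega\lesssim\frac{\ell+\rho}{r_*}\,\omega. \tag{4.1}$$
To check the last inequality, note that (H) gives $\gamma\lesssim\ell/\kappa$. If $k_2r_*\le2$, then $k_2\rho\le2\rho/r_*$. If $k_2r_*>2$, then $\varepsilon+\gamma\ge\frac34r_*^2$, and so $k_2\rho\lesssim\ell/r_*$.

Suppose we know that $\omega(r)\lesssim(r/R)^\eta$ on $[\sqrt\varepsilon,R]$ for some $\eta\in[0,1)$. After rescaling by $R/4$, Lemma 4 applies to $w$, and to $p$ with Robin parameter $\infty$. Let $\Lambda=(r/R)^{-1/4}$ if $\eta=0$, and $\Lambda=1$ otherwise. We obtain
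$$\sum_{i=1}^2\operatorname*{osc}_{N_r\cap D_i}u_i+\frac{r^2}{\gamma+r^2}\sup_{B_r}|g_1-g_2|\lesssim\frac rR\Lambda. \tag{4.2}$$
For the second term we used $|w|\lesssim\min\{1,(\ell+r)\Lambda/R\}$ and the same two cases. If $k_2r_*\le2$, then $\ell r^2/(\gamma+r^2)\lesssim k_2r^2\lesssim r$. Otherwise $\gamma+r^2\gtrsim R^2$.

By (4.2) and (2.4),
$$\omega(r)\lesssim\frac rR\Lambda+\sup_{B_r}|v-g(0)|. \tag{4.3}$$
By (2.5),
$$\mathcal L_\gamma(v-g(0))=g-g(0)+O(\rho^2). \tag{4.4}$$

Start with $\eta=0$, for which the assumption is trivial. Lemma 5 and (4.2)–(4.4) give $\omega(r)\lesssim(r/R)^\eta$ with $\eta=\min\{1/2,\beta(A)\}>0$.

Repeat the argument with this $\eta$. The right side of (4.4) is now $O(\rho/R)$. Lemma 5 and (4.3) prove the proposition whenever $\beta$ is bounded away from $1$.

It remains to treat $n\ge3$ with $\gamma$ close to $\gamma_*$. By Lemma 4,
$$g=g(0)+\xi\cdot x'+O((\rho/R)^{1+\eta}),\qquad|\xi|\lesssim1/R.$$
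Write $Q=x'\cdot\mathsf Qx'$. The matrix $I-\gamma_*\mathsf Q$ is invertible. Otherwise a linear function would solve (1.1) with $V=2/\gamma_*$ and $\lambda=n$. It would then be a sign-changing first eigenfunction on a connected sphere, which is impossible.

So for $\gamma$ near $\gamma_*$ the vector $\xi'=(I-\gamma\mathsf Q)^{-1}\xi$ is $O(1/R)$, and
$$\mathcal L_\gamma(v-g(0)-\xi'\cdot x')=O((\rho/R)^{1+\eta}).$$
We may assume $\beta\le1+\eta/2$. Lemma 5 and (4.3) now finish the proof. ∎

## 5. Proof of part (a)

Let $|u|\le1$. By Lemma 1 it suffices to work in $N_{r_0/4}$. There, by Lemmas 1 and 2,
$$|\nabla u|\lesssim\frac{\omega(2\rho)}\rho+\min\Big\{\frac{k_2\,\omega(2\rho)}\rho,\frac{W(2\rho)}{\gamma+\rho^2}\Big\}. \tag{5.1}$$
Fix a small constant $\tau_0\ll\min\{r_0^2,\gamma_*\}$.

**The case $\tau\ge\tau_0$.** Either $k_2\lesssim1$ or $\gamma+\varepsilon\gtrsim1$, so (5.1) gives $|\nabla u|\lesssim1+\omega(2\rho)/\rho$. Proposition 3 gives $W(r)\lesssim(r+\kappa)^\alpha$ for $r\ge\sqrt\varepsilon$.

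Put $R=\min\{r_0,r_*\}\simeq\kappa$. For $2\rho\ge R$ use $\omega\le2W$, and for $2\rho\le R$ use Proposition 6. This proves (a). Near the origin, this argument needs only that $u$ is a bounded solution in some fixed neighbourhood of $0$.

**The case $\tau<\tau_0$.** Now $\kappa=1$, $\beta>1$, $r_*=\sqrt\tau$ and $1/k_i\le r_*$. We claim that
$$|\nabla u|\lesssim\frac{W(2\rho+2r_*)}{(\rho+r_*)^2}. \tag{5.2}$$
For $2\rho\ge r_*$ this follows directly from (5.1). For $2\rho\le r_*$, use Proposition 6 with $R=r_*$, together with
$$\min\{k_2/r_*,\ 1/(\gamma+\varepsilon)\}\lesssim1/\tau.$$

It therefore remains to prove
$$W(r)\lesssim\Theta(r):=r^2P(r^2)\qquad(r_*\le r\le r_0). \tag{5.3}$$
This is trivial for $n\ge4$. For $n=2,3$ we use the following consequence of (2.4):
$$|u_0-g|\lesssim|g_1-g_2|+|x'|^2\qquad(|x'|\ge r_*). \tag{5.4}$$

*Dimension two.* Work in a fixed Jordan neighbourhood of the inclusions. Let $\psi$ be the continuous stream function, with $\nabla\psi=k_i(\partial_2u_i,-\partial_1u_i)$ in $D_i$. Differentiating the jump condition with respect to arclength gives
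$$k_i^{-1}\partial_\nu\psi_i-\partial_\nu\psi_0=\gamma\,\partial_s^2\psi .$$
At an interface maximum of a nonconstant $\psi$, the left side is positive by Hopf's lemma and the right side is nonpositive. So $\psi$ obeys the maximum principle. After subtracting a constant, $|\psi|\lesssim1$.

Let $r_*\le r\le r_0/8$. Since $\int_r^{2r}q_2\,dx_1=O(1)$, equation (2.3) gives a point of $(r,2r)$ where $|g_1-g_2|\lesssim r$. In $D_i\cap\{r\le d\le3r\}$, Lemma 1 and interior estimates for $\psi$ give
$$|\nabla u_i|\lesssim\min\{W(8r)/r,\ r_*/t(x)\}.$$
Use the first bound where $t<\theta r$ and the second elsewhere. For small $\theta>0$, the oscillation of $u_i$ on $D_i\cap\{r\le d\le2r\}$ is then $O(\theta W(8r)+r/\theta)$.

By (5.4) and the maximum principle, a small fixed $\theta$ gives
$$W(r)\le\tfrac1{16}W(8r)+Cr.$$
Iteration yields (5.3).

*Dimension three.* For $n\ge3$, the classical bound for the Neumann function of $D_i$ gives constants $C_i$ with
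$$|u_i(x)-C_i|\lesssim r_*\int_{\partial D_i}|x-y|^{2-n}|\partial_\nu u_0(y)|\,dS_y. \tag{5.5}$$
Let $n=3$. For $d(x)=r\ge r_*$,
$$r_*\int_{\partial D_i}\frac{(1+|y|/r)^{1/2}}{|x-y|\,(r_*+|y|)^2}\,dS_y\lesssim\frac{r_*}r\log\frac{2r}{r_*}\lesssim\Big(\frac{r_*}r\Big)^{1/2}. \tag{5.6}$$
Using (5.2) with $W\le2$, we get $|u_i-C_i|\lesssim(r_*/r)^{1/2}$.

The total flux through $\partial D_2$ vanishes. So (5.2) also gives $\int_{r_*<|x'|<r_0/4}q_2=O(1)$. On this annulus, (2.3) reads
$$q_2=\frac{C_1-C_2}{\delta+2\gamma}+O\big(1+r_*^{1/2}|x'|^{-5/2}\big).$$
Integrating gives $|C_1-C_2|\lesssim1/|\log r_*|\simeq\Theta(r_*)$.

For large $L$ put $X=1+\sup_{Lr_*\le r\le r_0}W(r)/\Theta(r)$. If $Lr_*\le r\le r_0/4$, then (5.2) gives
$$|\partial_\nu u_0(y)|\lesssim X\Theta(r)\frac{(1+|y|/r)^{1/2}}{(r_*+|y|)^2}.$$
By (5.5) and (5.6), $|u_i-C_i|\lesssim L^{-1/2}X\Theta(r)$ on $\{d=r\}$. Now (5.4) and the maximum principle give $X\le C+CL^{-1/2}X$. Fixing $L$ large proves (5.3), and hence (a). ∎

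## 6. The lower bound for good conductors

**Proposition 7.** *If $\tau$ is small enough, some solution with $|u|\le1$ has*
$$\|\partial_\nu u_0\|_{L^\infty(\partial D_1\cup\partial D_2)}\gtrsim P(\tau).$$

*Proof.* **A dual function.** Minimize
$$\int_{D_0}|\nabla Z|^2+\frac1\tau\sum_i\int_{\partial D_i}(Z-z_i)^2$$
over functions $Z$ vanishing on $\partial\Omega$ and constants with $z_1-z_2=1$. The minimizer is harmonic and satisfies $Z-\tau\partial_\nu Z=z_i$ on $\partial D_i$. Its total flux through $\partial D_1\cup\partial D_2$ is zero. The maximum principle and Hopf's lemma give $z_2<0<z_1$ and $|Z|\le1$.

The step $I=\{0\}$ of Lemma 1 applies to $Z$, with $g_i=z_i$ and resistance $\tau$. So does its counterpart away from the origin. Together with the boundary condition, this gives
$$|\partial_\nu Z(y)|\lesssim(\tau+|y|^2)^{-1}\quad\text{on }\partial D_i. \tag{6.1}$$

As $\tau\to0$, any subsequential limit of $Z$ is harmonic in the connected set $D_0^*=\Omega\setminus\overline{D_1^*\cup D_2}$. It takes different constant values on the two interfaces away from $0$. By unique continuation, its Cauchy data on $\partial\Omega$ cannot vanish. Hence $\|\partial_\nu Z\|_{L^1(\partial\Omega)}\gtrsim1$ for small $\tau$.

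Choose a solution $u$ with smooth boundary data, $|u|\le1$ and $\int_{\partial\Omega}u\,\partial_\nu Z\gtrsim1$. The flux of $u_0$ through each $\partial D_i$ is zero, so Green's identity gives
$$1\lesssim\sum_i\int_{\partial D_i}\big(u_i-g_2(0)+(\gamma-\tau)\partial_\nu u_0\big)\,\partial_\nu Z. \tag{6.2}$$

**Estimate of (6.2).** Write $\|\partial_\nu u_0\|_\infty=\theta P(\tau)$. By (a), $\theta\lesssim1$. Taking a geometric mean with the pointwise bound in (a) gives
$$|\partial_\nu u_0(y)|\lesssim\theta^{1/6}P(\tau)(1+|y|/r_*)^{-p},$$
with $p=5/4$ for $n\ge3$ and $p=5/6$ for $n=2$.

For $n\ge3$, (5.5) now gives $\operatorname{osc}_{D_i}u_i\lesssim\theta^{1/6}\tau P(\tau)$. For $n=2$, the estimate $[u_i]_{C^{1/2}(\partial D_i)}\lesssim\|\partial_\nu u_i\|_{L^2(\partial D_i)}$ gives
$$|u_i(y)-g_i(0)|\lesssim\theta^{1/6}\tau P(\tau)(1+|y|/r_*)^{1/2}.$$
In all dimensions, (2.3) gives $|g_1(0)-g_2(0)|\lesssim\theta\tau P(\tau)+\tau$.

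Finally,
$$\int_{\partial D_i}\frac{dS_y}{\tau+|y|^2}\lesssim\frac1{\tau P(\tau)},$$
and for $n=2$ this remains true with the extra factor $(1+|y|/r_*)^{1/2}$ in the integrand. So (6.1) and (6.2) give $1\lesssim\theta^{1/6}+1/P(\tau)$. Thus $\theta\gtrsim1$ for small $\tau$. ∎

## 7. Proof of parts (b) and (c)

The upper bounds follow from (a). We also have $M\gtrsim1$. Otherwise a sequence of solutions with boundary value $x_1$ would converge to a function that is constant in the matrix, by unique continuation, which is impossible.

Suppose the lower bound in (b) or (c) fails along a sequence of parameters. The claimed rate must then tend to infinity. By Proposition 7, after passing to a subsequence, we are in one of two cases.

* **Case I.** $\gamma\le\gamma_*$ and $s_0:=k_1+\sqrt\varepsilon\to0$. Put $a=\alpha$ and $V=0$. Let $\phi$ be an eigenfunction with exponent $\alpha$ and $\int_{\mathbb S}Q\phi=0$. For $n=2$ it is a multiple of the sign function.
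* **Case II.** The hypotheses of (c) hold and $s_0:=\sqrt\varepsilon\to0$. Put $a=\beta$ and $V=2/\gamma$. Let $\phi$ be a positive first eigenfunction. Here $\beta$ stays in a compact subset of $(0,1)$.

In both cases $\tau\ge\tau_0$ and $Ms_0^{1-a}\to0$. Normalize $\int_{\mathbb S}Q\phi^2=1$.

We first show that a bounded source inside the matrix produces a gradient of size $s_0^{a-1}$. We then move the source to $\partial\Omega$. Below, $R$ is small and fixed, and all statements hold far enough along the sequence. The letter $c$ denotes positive exponents independent of $R$.

**Step 1: a source that excites the mode $r^a\phi$.** In the gap let
$$\Phi_0=\chi(r)(r/R)^a\phi(\theta),\qquad x'=r\theta.$$
Here $\chi=1$ on $[2R^2,R]$, $\chi$ is supported in $[R^2,2R]$, and $|\chi^{(l)}|\lesssim r^{-l}$. Extend $\Phi_0$ by zero to the rest of the matrix. In Case I, extend it into the inclusions without jumps and with gradient at most $C(R)$. In Case II, put $\Phi_1=\Phi_2=0$.

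Let $\mathcal A=B_{2R}\setminus B_R$, and let $K$ be the middle third of the gap above $\mathcal A$. Let $u$ vanish on $\partial\Omega$ and solve
$$\mathcal B(u,\psi)=\int f\psi,\qquad f=\frac3{R\delta}(\Phi-u)\mathbf 1_K,$$
for all $\psi$ vanishing on $\partial\Omega$. The maximum principle gives $|u|\le\sup|\Phi|\lesssim1$. So for fixed $R$, the sources $f$ are uniformly bounded and supported in a fixed compact subset of $D_0^*$.

Put
$$\|\psi\|^2=\mathcal B(\psi,\psi)+\frac3R\int_K\frac{\psi^2}\delta.$$
Then $\|u-\Phi\|^2=-\mathcal B(\Phi,u-\Phi)$. Let $\bar\psi(x')$ be the vertical average of $\psi_0$ over the middle third of the gap. We have
$$\|\bar\psi\|_{L^2(\mathcal A)}\le R^{1/2}\|\psi\|,\qquad\|\bar\psi\|_{L^2(B_{2R})}\lesssim\|\psi\|. \tag{7.1}$$
The second bound follows from Hardy's inequality
$$\int_{B_{2R}}\bar\psi^2\lesssim\int_{B_{2R}}|x'|^2|\nabla\bar\psi|^2+\int_{\mathcal A}\bar\psi^2$$
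and from $\int\delta|\nabla\bar\psi|^2\lesssim\int_{D_0}|\nabla\psi_0|^2$.

Integrate by parts in the gap, and replace $\psi_0$ and its two traces by $\bar\psi$. The replacement costs at most a constant times the integral of $|\partial_n\psi_0|$ over the gap above $B_{2R}$. Thus
$$\mathcal B(\Phi,\psi)=\int\big(-\operatorname{div}(\delta\nabla\Phi_0)+V\Phi_0\big)\bar\psi\,dx'+O(R^{(n+1)/2}\|\psi\|)+\mathcal R,$$
where $\mathcal R$ collects the terms containing $\psi_1$ and $\psi_2$. The expression in parentheses is $O(1)$ on $\mathcal A\cup B_{2R^2}$ and $O(R)$ on the rest of $B_{2R}$.

In Case I, $|\mathcal R|\le C(R)k_1^{1/2}\|\psi\|$, and $k_1\to0$. In Case II, $\|\psi_i\|_{H^1(D_i)}\lesssim\|\psi\|$, because $k_i\ge1/A$ and $\gamma\le A$. The trace embedding into some $L^p$ with $p>2$ then gives $|\mathcal R|\lesssim R^{(n-1)/2+c}\|\psi\|$.

Using (7.1), we conclude in both cases that
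$$\|u-\Phi\|+\|\bar u-\Phi_0\|_{L^2(B_{2R})}\lesssim R^{(n-1)/2+c}. \tag{7.2}$$

Put $c_0=0$ in Case I and $c_0=g(0)$ in Case II. In Case II, the Neumann data $(u_0-u_i)/(k_i\gamma)$ of $u_i$ are bounded. So $u_1,u_2$ are bounded in $C^b$ for each $b<1$, independently of $R$. With (7.2), this shows that $c_0\to0$ as $R\to0$.

**Step 2: the mode persists down to the scale $s_0$.** The function $u$ is a solution in $N_R$. Proposition 3 in Case I, and Proposition 6 in Case II, give $\omega(r)\lesssim(r/R)^a$ for $s_0\le r\le R$.

In Case I use (2.6). In Case II use (2.5) and $|g-g(0)|\lesssim r^{(1+\beta)/2}$. In both cases,
$$|\operatorname{div}(Q\nabla v)-V(v-c_0)|\lesssim(r/R)^a(r^c+s_0/r)\qquad(s_0\le r\le R/4).$$
Define
$$m(r)=(r/R)^{-a}\int_{\mathbb S}\big(v(r\theta)-c_0\big)Q\phi\,d\theta .$$
Projecting the last inequality onto $\phi$ gives
$$r^2m''+(n+2a)\,rm'=O(r^c+s_0/r).$$
We also have $|s_0m'(s_0)|\lesssim1$. This follows from the bound on $\omega$, using $\int Q\phi=0$ in Case I and (2.4) in Case II. Integration yields
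$$|rm'(r)|\lesssim r^c+(s_0/r)^{1/2}\qquad(s_0\le r\le R/4). \tag{7.3}$$

On $R/8\le r\le R/4$ we have $|v-\bar u|\lesssim R^2$, by (2.6) in Case I and (2.4) in Case II. So (7.2) gives a radius in this interval at which $m-1$ tends to zero with $R$. Let $s=Ls_0$. By (7.3), we can make $|m(s)-1|+|sm'(s)|$ as small as we wish by fixing $R$ small and $L$ large.

In Case I, the condition $\int Q\phi=0$ now gives $\operatorname{osc}_{B_s}v\gtrsim s^a$. In Case II we get $(r^am)'(s)\gtrsim s^{a-1}$. In either case there are points $x_*\to0$ in the open gap, and unit vectors $e$, such that
$$e\cdot\nabla u(x_*)\gtrsim s_0^{a-1}. \tag{7.4}$$

**Step 3: moving the source to the boundary.** Let $B_*\Subset D_0$ be a ball centred at $x_*$. Define $Z$, vanishing on $\partial\Omega$, by
$$\mathcal B(Z,\psi)=\frac{s_0^{1-a}}{|B_*|}\int_{B_*}e\cdot\nabla\psi .$$

Let $K'$ be a compact subset of $D_0^*\cup\partial\Omega$. For bounded $F$ supported in $K'$, let $u^F$ vanish on $\partial\Omega$ and solve $\mathcal B(u^F,\psi)=\int F\psi$. We claim that $|u^F|\le C(K')\|F\|_\infty$.

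Indeed, take a fixed connected Lipschitz subdomain of the matrix that contains a relative neighbourhood of $K'$ and reaches $\partial\Omega$. The energy identity and Poincaré's inequality bound $u^F$ in $H^1$ there. Local elliptic estimates then bound it near $K'$, and the maximum principle bounds it elsewhere.

By the mean value property and the local form of (a), noted in Section 5,
$$\Big|\int FZ\Big|=s_0^{1-a}|e\cdot\nabla u^F(x_*)|\le C(K')\|F\|_\infty .$$
Thus $Z$ is bounded in $L^1(K')$ along the sequence. A subsequence converges to a harmonic function, in $C^1$ on compact subsets of $D_0^*\cup\partial\Omega$.

For every solution $\tilde u$ with smooth boundary data, Green's identity gives
$$\int_{\partial\Omega}\tilde u\,\partial_\nu Z=-s_0^{1-a}\,e\cdot\nabla\tilde u(x_*).$$
Hence $\|\partial_\nu Z\|_{L^1(\partial\Omega)}\le Ms_0^{1-a}\to0$. The limit of $Z$ has zero Cauchy data on $\partial\Omega$, so it vanishes in $D_0^*$.

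For the sources $f$ of Step 1, it follows that
$$s_0^{1-a}\,e\cdot\nabla u(x_*)=\int fZ\to0.$$
This contradicts (7.4), and the theorem is proved. ∎

## 8. Proof of the corollary

Put $E=u^\gamma-u^0$. It equals a constant $c_i$ in $D_i$, $i=1,2$. In $D_0$ it is harmonic, vanishes on $\partial\Omega$, has zero flux through each interface, and satisfies
$$E_0=c_i+\gamma\,\partial_\nu u_0^\gamma\quad\text{on }\partial D_i .$$
Hence $2\|E\|_\infty\ge\gamma\|\partial_\nu u_0^\gamma\|_\infty$, and Proposition 7 gives the lower bound.

For the upper bound, let $Y$ be harmonic in $D_0$, zero on $\partial\Omega$, and equal to a constant $Y_i$ on $\partial D_i$. Choose the constants so that the fluxes through $\partial D_1$ and $\partial D_2$ are $-1$ and $0$. Green's identity gives
$$c_1=\gamma\sum_i\int_{\partial D_i}\partial_\nu u_0^\gamma\,\partial_\nu Y.$$

By Hopf's lemma, $0\le Y_2\le Y_1$. Split $Y=Y'+Y''$ into harmonic functions vanishing on $\partial\Omega$, with interface values $(Y_2,Y_2)$ and $(Y_1-Y_2,0)$. Each has a normal derivative of one sign on each interface.

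On $\partial D_1$ the two signs agree and the total mass is $1$. On $\partial D_2$ the two masses are equal. The mass of $\partial_\nu Y''$ there is at most its mass on $\partial D_1$, hence at most $1$. Therefore $\sum_i\int_{\partial D_i}|\partial_\nu Y|\le3$.

The same argument applies to $c_2$. The maximum principle and part (a) now give
$$\|E\|_\infty\le4\gamma\|\partial_\nu u_0^\gamma\|_\infty\lesssim\gamma P(\varepsilon+\gamma).\qquad∎$$
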